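\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Var}{\mathrm{Var}_k}
\newcommand{\SP}{\mathrm{SP}_k}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\title{Special values of zeta functions of varieties over finite fields via Frobenius coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miyazaki expressed the special value at $s=0$ of the zeta function of a singular variety over a finite field through a regulator from higher Chow groups to weight homology. We give a short proof of his theorem. Up to uniquely divisible groups, the regulator is the map from the Frobenius invariants of Bloch's cycle complex to its coinvariants, and the formula becomes a determinant computation on a single complex. Neither motives nor the boundedness of weight complexes are needed.
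\end{abstract}

\section*{Introduction}

Let $X$ be a quasi-projective scheme of dimension $d$ over a finite field $k=\mathbb{F}_q$ of characteristic $p$. Its zeta function is $\zeta_X(s)=Z_X(q^{-s})$, where
\[
Z_X(t)=\prod_{x\in X\ \mathrm{closed}}(1-t^{\deg x})^{-1}\in\Q(t).
\]
We write $\zeta_X(0)^*$ for the first nonzero Laurent coefficient of $Z_X(t)$ at $t=1$.

For smooth projective $X$, Milne \cite{Mil} computed this number by \'etale cohomology, and Kerz and Saito \cite[Theorem 10.1]{KS1} rewrote the answer in terms of the torsion in the higher Chow groups $\CH_0(X,i)$. Geisser \cite[Theorem 4.5]{Ge2} gave a formula for arbitrary $X$ under a case of Parshin's conjecture. Miyazaki \cite{Miy}, extending work of Kato on surfaces, used a regulator
\[
\Reg_i(X):\CH_0(X,i)\otimes\Lambda\longrightarrow H_i^W(X)
\]
with values in weight homology. Here $\Lambda=\Z[1/p]$, or $\Lambda=\Z$ when resolution of singularities is assumed.

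For a homomorphism $f$, put $\chi(f)=\#\Cok(f)_\tor/\#\Ker(f)_\tor$. This is said to be \emph{well-defined} if the kernel and the cokernel are each the direct sum of a finite group and a uniquely divisible group. Consider the condition
\[
(\spadesuit)\qquad \Reg_i(X)\otimes\Q\ \text{ is surjective for }2\le i\le d.
\]

\begin{thm}[Miyazaki]\label{main}
Assume $(\spadesuit)$. Then $\chi(\Reg_i(X))$ is well-defined for all $i$, it is $1$ for $i>2d$, and
\[
\zeta_X(0)^*=\prod_{i=0}^{2d}\chi(\Reg_i(X))^{(-1)^{i+1}}
\]
up to sign and a power of $p$. If resolution of singularities holds in dimension $\le d$, the same is true with $\Lambda=\Z$, and the equality holds up to sign.
\end{thm}

The proof in \cite{Miy} multiplies the formulas for the terms of the weight complex of $X$. To make the product finite, it shows that this complex is equivalent to a bounded complex of Chow motives, using Bondarko's weight structure on Voevodsky's motives and Kelly's $\ell$dh descent. It must then extend Milne's formula to Chow motives. The vanishing in high degrees takes a separate argument with alterations.

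We avoid all three steps. Let $C$ be Bloch's complex of zero-cycles on $X\otimes\bar k$, let $\varphi$ be the Frobenius, and let $Q(X)$ be the cokernel of the natural map $C^\varphi\to C_\varphi$ from invariants to coinvariants. Then $Q(X)$ is also the cokernel of $1-\varphi$ acting on $(1-\varphi)C$. This description and the trace formula give the following, without $(\spadesuit)$.

\begin{thm}\label{formula}
The groups $H_i(Q(X))$ are finite, they vanish for $i>2d$, and up to a unit of $\Lambda$
\[
\zeta_X(0)^*=\prod_i\#H_i(Q(X))^{(-1)^{i+1}}.
\]
\end{thm}

For example, if $X=\operatorname{Spec}\mathbb{F}_{q^m}$, then $C^\varphi\to C_\varphi$ is multiplication by $m$, and $\zeta_X(0)^*=\pm1/m$. In general $H_i(Q(X))$ is the torsion subgroup of the $i$-th homology of the cone of the regulator, and Theorem \ref{main} follows by counting.

The complex $C_\varphi$ and its relation to Kato homology are due to Geisser \cite[\S2]{Ge3}; see also \cite{Ge2} and \cite[\S8]{Ge4}. Weight homology is compared with Kato homology in \cite{KS2}, where its vanishing above the dimension is deduced in this way, and with Geisser's Kato--Suslin homology in \cite{KeS}. The determinant computation follows Tate \cite[\S5]{Ta}. What we add is to factor the regulator through $C^\varphi\to C_\varphi$ and to read off the special value from the cokernel. The deep inputs, namely the Weil conjectures, the norm residue theorem and the Hasse principle for smooth projective varieties, also underlie \cite{Miy}. We assume no special value formula, even in the smooth projective case.

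Section 1 recalls the regulator and lists the results we quote. Section 2 factors the regulator, and Section 3 proves both theorems. For $\Lambda=\Z[1/p]$ the proof ends there. Section 4 supplies two facts for $\Lambda=\Z$ which \cite{Miy} takes from the literature: the construction of the integral regulator, and the Hasse principle at $p$. The references we know assume a stronger form of resolution than \cite{Miy} states, so we prove both under the weak form.

\section{Preliminaries: cycle complexes and weight homology}

\subsection{Notation and convention}

Let $\Var$ and $\SP$ be the categories of quasi-projective and of smooth projective $k$-schemes. As in \cite{Miy}, \emph{resolution in dimension $\le e$} means that every reduced $S\in\Var$ of dimension $\le e$ admits a proper birational morphism $S'\to S$ in $\Var$ with $S'$ smooth. When $\Lambda=\Z$ we assume it for $e=d$. The letter $\ell$ denotes any prime not invertible in $\Lambda$.

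Put $\bar S=S\otimes_k\bar k$. Let $\varphi$ be the arithmetic Frobenius, $F=\varphi^{-1}$ the geometric one, and $\theta=1-\varphi$. Complexes are homological. For a complex $M$ of free $\Lambda$-modules, put
\[
H^i(M,\Z_\ell)=H^i\operatorname{Hom}(M,\Z_\ell).
\]
This is the Pontryagin dual of $H_i(M\otimes\Q_\ell/\Z_\ell)$, so it is unchanged by maps which are quasi-isomorphisms modulo $\ell$.

\subsection{Weight homology and the regulator}

For $S\in\Var$, consider Bloch's complexes
\[
A(S)=z_0(S,*)\otimes\Lambda,\qquad C(S)=z_0(\bar S,*)\otimes\Lambda .
\]
They are covariant for proper maps and satisfy localization \cite{Bl}: for $T\subset S$ closed, $A(S)/A(T)\to A(S\setminus T)$ is a quasi-isomorphism, and likewise for $C$. For $Y\in\SP$ put $W(Y)=\Lambda^{\pi_0(Y)}[0]$. The degree over $k$ gives a natural map $A(Y)\to W(Y)$.

Choose a projective compactification $X^c$ of $X$, with boundary $X^\infty$. In a complex of schemes, the arrows are formal integral combinations of morphisms. Applying a functor $\Phi$ to such a complex means taking the total complex.

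\begin{dfn}
A \emph{model} of $X$ is a complex $X_\bullet=(\cdots\to X_1\to X_0)$ in $\SP$, with a chain map to $(X^\infty\to X^c)$, such that $A(X_\bullet)\to A(X)$ and $C(X_\bullet)\to C(X)$ are quasi-isomorphisms. If $\Lambda=\Z$, we require resolution to hold up to the dimension of each $X_a$. We put $H^W_i(X)=H_i(W(X_\bullet))$, and $\Reg_i(X)$ is the map induced by $A(X_\bullet)\to W(X_\bullet)$.
\end{dfn}

The regulator of \cite{Miy} is obtained from the cone of a map $X^\infty_\bullet\to X^c_\bullet$ of smooth projective $\Lambda$-admissible hyperenvelopes. These exist if $\Lambda=\Z[1/p]$, or if resolution holds in all dimensions. The descent theorem of \cite{GS} and \cite[Theorem 4.1]{KS2}, on which that definition rests, says that $A(S_\bullet)\to A(S)$ is a quasi-isomorphism for such a hyperenvelope $S_\bullet\to S$. Applying it over the finite extensions of $k$ and passing to the limit gives the same for $C$. So this cone is a model.

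If $\Lambda=\Z$ and resolution holds only in dimension $\le d$, Lemma \ref{cube} provides a model. Our proof applies to every model, and the choice does not matter (Remark \ref{indep}). For any $\Phi$ there is a first quadrant spectral sequence
\begin{equation}\label{ss}
H_b(\Phi(X_a))\Longrightarrow H_{a+b}(\Phi(X_\bullet)).
\end{equation}

\subsection{Quoted results}

Let $S\in\Var$ and $Y\in\SP$.

\begin{itemize}
\item[(a)] (Suslin; Geisser \cite[Theorems 3.1 and 4.1]{Ge1}.) The complex $C(S)/\ell^n$ computes the \'etale hypercohomology of $z_0(-,*)/\ell^n$ on $\bar S$, and its $i$-th homology is canonically dual to $H^i_c(\bar S,\Z/\ell^n)$. Thus $H^i(C(S),\Z_\ell)=H^i_c(\bar S,\Z_\ell)$, and the transpose of $\theta$ is $1-F$. These modules are finitely generated and vanish for $i>2\dim S$.

\item[(b)] (Jannsen--Saito \cite{JS}; see \cite[\S5]{Ge2}.) Let $H_i^{\mathrm{et}}(S)$ be the \'etale hypercohomology of $z_0(-,*)/\ell$ on $S$ in degree $-i$. The change of topology maps $\rho_i$ lie in a long exact sequence
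\[
\cdots\to KH_{i+2}(S)\to H_i(A(S)/\ell)\xrightarrow{\rho_i}H_i^{\mathrm{et}}(S)\to KH_{i+1}(S)\to\cdots .
\]
Here $KH_*(S)$ is Kato homology modulo $\ell$, the homology of a complex concentrated in degrees $0,\dots,\dim S$.

\item[(c)] (Kerz--Saito \cite[Theorem 0.4]{KS1}.) If $\ell\ne p$, then $KH_j(Y)=0$ for $j>0$.

\item[(d)] The polynomial $P_i(t)=\det(1-tF\mid H^i(\bar Y,\Q_\ell))$ lies in $\Z[t]$, is independent of $\ell\neq p$, and has inverse roots of absolute value $q^{i/2}$ \cite{De}. The eigenvalues of $F$ on the \'etale cohomology $H^i(\bar Y,\Q_p)$ are those inverse roots which are $p$-adic units (\cite{KM}, \cite[II.5]{Il}). For almost all $\ell$, the module $H^i(\bar Y,\Z_\ell)$ is torsion free \cite{Ga}.

\item[(e)] The kernel of the degree $\CH_0(\bar Y)\to\Z^{\pi_0(\bar Y)}$ is a sum of images of Jacobians, hence is divisible and torsion. By a transfer argument, $\CH_0(Y)\otimes\Q\to\Q^{\pi_0(Y)}$ is bijective.
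\end{itemize}

Put $\tilde H^i(Y)=H^i(\bar Y,\Z_\ell)$ for $i>0$, and $\tilde H^0(Y)=H^0(\bar Y,\Z_\ell)/H^0(Y,\Z_\ell)$.

\begin{lem}\label{weights}
On $\tilde H^i(Y)$, the map $1-F$ has finite kernel and cokernel for all $\ell$, and it is bijective for almost all $\ell$.
\end{lem}

\begin{proof}
For $i>0$ this follows from (d), since $P_i(1)$ is a nonzero integer. The module $\tilde H^0(Y)$ is free, and the determinant of $1-F$ on it is the product of the lengths of the Frobenius orbits in $\pi_0(\bar Y)$.
\end{proof}

\section{Factorization of the regulator}

\subsection{Invariants and coinvariants}

In each degree, $C(S)$ has a basis of subvarieties, which $\varphi$ permutes with finite orbits. Since $k$ is perfect, pull-back sends the basis of $A(S)$ to the orbit sums. Hence $A=\Ker(\theta\mid C)$. Define
\[
I=\theta C,\qquad K=C/I,\qquad Q=C/(A+I).
\]
The terms of $I$ and $K$ are free, and $K$ has one basis element for each orbit. The map $A\to K$ sends the sum of an orbit of length $m$ to $m$ times that basis element. So $A\cap I=0$, and $Q$ is torsion. The isomorphism $\theta:C/A\to I$ carries $(A+I)/A$ onto $\theta I$. We therefore have two natural exact sequences of complexes:
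\begin{gather}
0\to A\to K\to Q\to0,\label{first}\\
0\to I\xrightarrow{\ \theta\ }I\to Q\to0.\label{second}
\end{gather}
As $I\cong C/A$, $K=C/I$ and $Q=K/A$, each of these three functors $\Phi$ inherits localization and the quasi-isomorphism $\Phi(X_\bullet)\to\Phi(X)$ from $A$ and $C$.

For $Y\in\SP$, send a closed point of $\bar Y$ to the component of $Y$ below it. This defines a natural map $K(Y)\to W(Y)$ whose restriction to $A(Y)$ is the degree over $k$. Thus the regulator is induced by the composite
\begin{equation}\label{factor}
A(X_\bullet)\longrightarrow K(X_\bullet)\longrightarrow W(X_\bullet).
\end{equation}

\subsection{Comparison with weight homology}

\begin{lem}\label{kato}
{\upshape(i)} For $S\in\Var$ and $j>\dim S$, we have $H_j(K(S)/\ell)=0$.

{\upshape(ii)} Let $Y\in\SP$. If $\ell=p$, assume resolution in dimension $\le\dim Y$. Then $K(Y)\to W(Y)$ is a quasi-isomorphism modulo $\ell$.
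\end{lem}

\begin{proof}
By (a) and Galois descent, $H_*^{\mathrm{et}}(S)$ is the homology of the mapping fibre of $\theta$ on $C(S)/\ell$, and $\rho$ is induced by the inclusion of the kernel $A(S)/\ell$. The cokernel of $\theta$ is $K(S)/\ell$. Hence $H_j(K(S)/\ell)=0$ if and only if $\rho_{j-1}$ is surjective and $\rho_{j-2}$ is injective. By (b), this is equivalent to $KH_j(S)=0$.

This proves (i). It also gives $H_j(K(Y)/\ell)=0$ for $j>0$ and $\ell\ne p$, by (c). For $\ell=p$ that vanishing is Proposition \ref{hassep}. Finally, (e) gives $H_0(K(Y)/\ell)=(\mathbb{F}_\ell^{\pi_0(\bar Y)})_\varphi=\mathbb{F}_\ell^{\pi_0(Y)}$.
\end{proof}

\begin{prop}\label{compare}
The cone $V$ of $K(X_\bullet)\to W(X_\bullet)$ has uniquely divisible homology. The modules $H^W_j(X)$ and $H^j(K(X),\Z_\ell)$ are finitely generated over $\Lambda$ and $\Z_\ell$ respectively, and they vanish for $j>d$.
\end{prop}

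\begin{proof}
By Lemma \ref{kato}(ii) and \eqref{ss}, $V/\ell$ is acyclic for every $\ell$. This gives the first assertion. It also gives finite generation, since the terms of $W(X_\bullet)$ are free of finite rank. For $j>d$, Lemma \ref{kato}(i) shows that $H_j(W(X_\bullet)/\ell)=0$ for every $\ell$, so both modules vanish by Nakayama's lemma.
\end{proof}

\begin{rem}\label{indep}
It follows that $H_i^W(X)$ embeds in $\varprojlim_nH_i(K(X)/n)$, which is its profinite completion, and that the regulator followed by this embedding is induced by $A(X)\to K(X)$. So the kernel of $\Reg_i(X)$ and the isomorphism class of its finitely generated cokernel are independent of the model.
\end{rem}

\section{Special values at $s=0$}

\subsection{Finiteness}

Apply $\operatorname{Hom}(-,\Z_\ell)$ to \eqref{second}. Since $I$ is free and $Q$ is torsion, the transpose of $\theta$ is injective with cokernel $\operatorname{Hom}(Q,\Q_\ell/\Z_\ell)$. So for every scheme in $\Var$ there is a long exact sequence
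\begin{multline}\label{les}
\cdots\to H^i(I,\Z_\ell)\xrightarrow{1-F}H^i(I,\Z_\ell)\to\operatorname{Hom}(H_i(Q),\Q_\ell/\Z_\ell)\\
\to H^{i+1}(I,\Z_\ell)\xrightarrow{1-F}\cdots.
\end{multline}

\begin{prop}\label{finite}
The group $H_i(Q(X))$ is finite for every $i$.
\end{prop}

\begin{proof}
By \eqref{ss}, it suffices to treat a term $Y$ of the model. The sequence $0\to I\to C\to K\to0$, together with (a) and Lemma \ref{kato}(ii), gives $H^i(I(Y),\Z_\ell)=\tilde H^i(Y)$. By \eqref{les} and Lemma \ref{weights}, the $\ell$-primary part of the torsion group $H_i(Q(Y))$ is finite for all $\ell$ and zero for almost all $\ell$.
\end{proof}

\subsection{Special values via coinvariants}

\begin{proof}[Proof of Theorem \ref{formula}]
Fix $\ell$ and put $M^i=H^i(I(X),\Z_\ell)$. By (a) there is an $F$-equivariant exact sequence
\begin{equation}\label{KCI}
\cdots\to H^i(K(X),\Z_\ell)\to H^i_c(\bar X,\Z_\ell)\to M^i\to H^{i+1}(K(X),\Z_\ell)\to\cdots.
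\end{equation}
By Proposition \ref{compare}, $M^i$ is finitely generated, and it is zero for $i>2d$. As $\ell$ is arbitrary, \eqref{les} gives $H_i(Q(X))=0$ for $i>2d$. By \eqref{les} and Proposition \ref{finite}, $1-F$ has finite kernel and cokernel on $M^i$.

Write
\[
Z_X(t)=u_X(t)\prod_i\det(1-tF\mid H^i_c(\bar X,\Q_\ell))^{(-1)^{i+1}}.
\]
If $\ell\ne p$, then $u_X=1$ by Grothendieck's trace formula. If $\ell=p$, then $u_X$ is a finite product of factors $(1-\alpha t)^{\pm1}$ with $|\alpha|_p<1$. This holds for smooth projective schemes by (d). It follows for $X$ by resolution and induction on the dimension, because $u_X=u_Tu_{X\setminus T}$ for $T\subset X$ closed. In both cases $u_X(1)$ is an $\ell$-adic unit.

Frobenius acts trivially on $K(X)$. So by \eqref{KCI}, replacing $H^i_c(\bar X,\Q_\ell)$ with $M^i\otimes\Q$ changes the product only by a power of $1-t$. Up to $\ell$-adic units we obtain
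\begin{align*}
\zeta_X(0)^*&=\prod_i\det(1-F\mid M^i\otimes\Q)^{(-1)^{i+1}}\\
&=\prod_i\left(\frac{\#\Cok(1-F\mid M^i)}{\#\Ker(1-F\mid M^i)}\right)^{(-1)^{i+1}}
=\prod_i\#H_i(Q(X))^{(-1)^{i+1}}.
\end{align*}
The second equality comes from elementary divisors, and the third from \eqref{les}.
\end{proof}

\subsection{Special values via the regulator}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be the cone of $A\to W$, and put $R_i=H_i(R(X_\bullet))$. By \eqref{first} and \eqref{factor}, there is a distinguished triangle $Q(X)\to R(X_\bullet)\to V$. Its connecting maps go from divisible groups to finite groups, so they vanish. Every extension of a $\Q$-vector space by a finite group splits, since the $\operatorname{Ext}$ group is a $\Q$-vector space of finite exponent. Hence
\[
R_i\cong H_i(Q(X))\oplus H_i(V).
\]
On the other hand, the definition of $R$ gives
\[
0\to\Cok\Reg_i(X)\to R_i\to\Ker\Reg_{i-1}(X)\to0 .
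\]

The group $\Cok\Reg_i(X)$ is torsion for every $i$. For $i>d$ this is Proposition \ref{compare}, and for $2\le i\le d$ it is $(\spadesuit)$. For $i\le1$ the whole of $R_i$ is torsion by \eqref{ss}: for $Y\in\SP$, the groups $H_0(R(Y))$ and $H_1(R(Y))$ are the cokernel and kernel of the degree, which are torsion by (e).

Therefore $\Cok\Reg_i(X)$ is a subgroup of the finite group $H_i(Q(X))$, and
\[
\Ker\Reg_{i-1}(X)\cong\bigl(H_i(Q(X))/\Cok\Reg_i(X)\bigr)\oplus H_i(V).
\]
So every $\chi(\Reg_i(X))$ is well-defined, and
\[
\#H_i(Q(X))=\#\Cok\Reg_i(X)\cdot\#(\Ker\Reg_{i-1}(X))_\tor .
\]
For $i>2d$ both factors are $1$, whence $\chi(\Reg_i(X))=1$ for $i>2d$. Taking the alternating product and applying Theorem \ref{formula} proves the formula up to a unit of $\Lambda$.
\end{proof}

\section{Complements on the prime $p$}

In this section $\Lambda=\Z$. We do not use Lemma \ref{kato}(ii) or anything after it.

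\subsection{Integral models}

A \emph{cube} is a family $(S_\sigma)$ indexed by the subsets of $\{1,\dots,r\}$, with compatible maps $S_\tau\to S_\sigma$ for $\sigma\subset\tau$. We view it as a complex with $S_\sigma$ in degree $\#\sigma$. The next lemma is the cubical hyperresolution of \cite[Expos\'e I]{GNPP}. Applied to the diagram $X^\infty\to X^c$, it gives a model of $X$: omit the two vertices indexed by $\emptyset$, lower the degrees by one, and take the cone.

\begin{lem}\label{cube}
Assume resolution in dimension $\le e$. Let $S$ be a diagram of projective schemes of dimension $\le e$, indexed by a finite poset. Then there is a cube of such diagrams, with $S_\emptyset=S$ and with $S_\sigma$ smooth for $\sigma\neq\emptyset$, on which $A$ and $C$ are acyclic at each index of the poset.
\end{lem}

\begin{proof}
We use induction on $e$, the case $e<0$ being trivial. In each scheme of $S$, consider the finite set consisting of its irreducible components and the images of the components of the schemes mapping to it. Resolve these varieties, treating targets before sources, so that the rational maps to the resolutions already chosen become morphisms. For this it suffices to resolve the closure of their joint graph. The disjoint unions of the resolutions form a diagram $\tilde S\to S$.

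There is a closed subdiagram $T\subset S$ of dimension $<e$ outside which $\tilde S\to S_{\mathrm{red}}$ is an isomorphism. Its preimage $E$ also has dimension $<e$. Induction, applied to the diagram $E\to T$, gives a map of cubes $E_\sigma\to T_\sigma$. Regard this as a single cube, and replace its edge $E\to T$ with $\tilde S\to S$. By localization, the cube remains acyclic.
\end{proof}

\subsection{The Hasse principle}

\begin{prop}\label{hassep}
Let $S\in\SP$, and assume resolution in dimension $\le\dim S$. Then $H_a(K(S)/p)=0$ for $a>0$.
\end{prop}

Jannsen and Saito \cite[Theorem 0.3]{JS} prove this assuming in addition that normal crossing compactifications exist. A reader who includes that in the meaning of resolution can skip the proof. We follow their Lefschetz argument, and then obtain the normal crossing divisor by passing to projective bundles.

Write $h_aM=H_a(M\otimes\Q_p/\Z_p)$. For a family $D=(D_1,\dots,D_r)$ of closed subschemes of $Y$, let $(Y,D)$ be the cube of their intersections. By localization, $\Phi(Y,D)\simeq\Phi(Y\setminus\bigcup D_i)$ for $\Phi=C,K$.

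\begin{lem}\label{lefschetz}
Let $Y\in\SP$ have pure dimension $n\ge a\ge1$, and let $D$ be a simple normal crossing divisor with complement $U$. If $\beta\in h_aK(Y)$ and $\beta|_U$ lifts to $h_aC(U)$, then $\beta|_U=0$.
\end{lem}

\begin{proof}
Let $N$ be the kernel of the surjection $C\to W$ on $\SP$. Since $h_aW(Y)=0$, a lift of $\beta|_U$ dies in $h_aW(Y,D)$, so it comes from $h_aN(Y,D)$. It is therefore enough to show that $h_aN(Y,D)\to h_aK(U)$ is zero. We use induction on $n$.

Choose a smooth ample divisor $H$ transversal to all strata of $(Y,D)$, by the Bertini theorem of \cite{Po}. Let $T$ be a closed stratum, of dimension $m$. The Artin--Schreier sequence for $\mathcal{O}_{\bar T}(-\nu H)$ with $\nu\gg0$, together with Serre duality and vanishing, gives $H^i_c(\bar T\setminus\bar H,\Z/p)=0$ for $i<m$. By (a), the cone of $C(T\cap H)/p\to C(T)/p$ has no homology below degree $m$. The same holds for $N$, because $H_i(N/p)=H_i(C/p)$ for $i>0$ and $H_0(N/p)=\theta H_0(C/p)$. As $T$ sits in degree $n-m$, the complex $N(Y,D+H)/p$ has no homology below degree $n$.

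If $n>a$, it follows that $h_aN(Y,D+H)=0$. Then $h_aN(H,D\cap H)$ surjects onto $h_aN(Y,D)$, and induction applies.

If $n=a$, it follows that $h_aN(Y,D+H)$ is divisible. Its dual is a successive extension of subquotients of the $\tilde H^i(T)$ and $\tilde H^i(T\cap H)$. So $\theta$ has finite cokernel on it by Lemma \ref{weights}, and is therefore surjective. Since $\theta$ is zero on $K$, this group maps to zero in $h_aK(U\setminus H)$. Finally, $h_aK(U)$ injects into $h_aK(U\setminus H)$ by Lemma \ref{kato}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{hassep}]
We may assume that $S$ is connected. By the coefficient sequence and Lemma \ref{kato}(i), it suffices to show that every $\beta\in h_aK(S)$ with $1\le a\le\dim S$ is zero. Lift a cycle representing $\beta$ to a chain in $C(S)\otimes\Q_p/\Z_p$. Its boundary is a combination of varieties of dimension $a-1$, so it lies over a closed subset $Z\subset S$ of dimension $<a$. Thus $\beta|_{S\setminus Z}$ lifts to $h_aC(S\setminus Z)$. Since $h_aK(Z)=0$, it suffices to prove $\beta|_{S\setminus Z}=0$.

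Apply Lemma \ref{cube} to $Z$, and replace the vertex $Z$ with $S$. This gives a cube $(S_\sigma)$ in $\SP$, with $S_\emptyset=S$, which computes $C$ and $K$ of $S\setminus Z$. We shall modify it in three steps.

Higher Chow groups of cycles of negative dimension vanish with $\Z/p$ coefficients (Geisser--Levine; see \cite[Proposition 2.3]{Ge1}). By homotopy invariance, $A/p$ and $C/p$, hence $K/p$, are acyclic on every product with $\mathbb{A}^1$. By localization, projective bundles and blow-ups of smooth schemes in smooth centres therefore induce quasi-isomorphisms on $C/p$ and $K/p$. Below, $\tau$ runs over the nonempty subsets of $\{1,\dots,r\}$.

\emph{Step 1: the arrows become closed immersions.} Embed each $S_\tau$ in a projective space $\mathbb{P}_\tau$, and put $S'_\sigma=S_\sigma\times\prod_{\tau\not\subset\sigma}\mathbb{P}_\tau$. The maps $S_\sigma\to S$ and $S_\sigma\to S_\tau\subset\mathbb{P}_\tau$ for $\tau\subset\sigma$ embed $S'_\sigma$ in $S'=S'_\emptyset$. These subschemes form a cube of inclusions lying over $(S_\sigma)$.

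\emph{Step 2: the cube becomes a cube of intersections.} Write $S'_\tau$ as the zero scheme of a section $s_\tau$ of a vector bundle $\mathcal{E}_\tau$ on $S'$, for example a sum of ample line bundles. Let $B_\tau\to S'$ be the bundle of lines in the vector bundle
\[
\Bigl\{(w,(v_j)_{j\in\tau})\in\mathcal{O}\oplus\bigoplus_{j\in\tau}\mathcal{E}_\tau\ :\ ws_\tau=\sum_{j\in\tau}v_j\Bigr\}.
\]
Let $S''$ be the fibre product of the $B_\tau$ over $S'$. Let $S''_i\subset S''$ be defined by $v_i=0$ in every $B_\tau$ with $i\in\tau$, and put $S''_\sigma=\bigcap_{i\in\sigma}S''_i$ scheme-theoretically.

Consider the equations $v_i=0$, $i\in\sigma\cap\tau$, in $B_\tau$. If $\tau\not\subset\sigma$, they define a projective bundle over $S'$. If $\tau\subset\sigma$, they force $w$ to be invertible and $s_\tau=0$, so they define a copy of $S'_\tau$. Hence $S''_\sigma$ is a fibre product of projective bundles over $S'_\sigma$, and in particular is smooth. Put $U=S''\setminus\bigcup S''_i$. The map of cubes $(S''_\sigma)\to(S_\sigma)$ identifies the two diagrams
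\begin{gather*}
h_aK(S'')\to h_aK(U)\leftarrow h_aC(U),\\
h_aK(S)\to h_aK(S\setminus Z)\leftarrow h_aC(S\setminus Z).
\end{gather*}

\emph{Step 3: the boundary becomes a divisor.} This is the usual blow-up of an arrangement (cf.\ \cite{Li}). The $S''_i$ lie over $Z$, so they are nowhere dense. The nonempty $S''_\sigma$ with $\#\sigma$ maximal are disjoint. Blow them up, replace the $S''_i$ with their strict transforms, and repeat until these are empty.

At each stage, an intersection $S''_\sigma$ through a point of the centre contains the centre near that point. In local coordinates, its strict transform is smooth and transversal to the system of exceptional divisors, and its ideal is the pulled-back ideal divided by that of the new exceptional divisor. So strict transforms commute with intersections, and the maximal $\#\sigma$ drops. We end with a smooth projective $Y\to S''$ in which $U$ is the complement of a simple normal crossing divisor, and $h_aK(Y)\cong h_aK(S'')$.

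Since $\dim Y\ge\dim S\ge a$, Lemma \ref{lefschetz} now gives $\beta|_{S\setminus Z}=0$.
\end{proof}

\end{document}
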